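\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\pl}{\operatorname{pl}}
\newcommand{\cpl}{\operatorname{cpl}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hM}{\widehat{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Enumeration and Second Phase Transition of Planar Graphs with a Given Number of Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic number of labelled planar graphs with $n$ vertices and $m$ edges
is known when $m \leq n/2+o(n)$ and when $m/n$ is a constant in $(1,3)$.
We obtain it in the remaining ranges, namely from the end of the first critical window
up to $(1+\varepsilon)n$, and from $(3-\varepsilon)n$ up to $3n-6$.
The first range contains the second phase transition of random planar graphs,
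discovered by Kang and \L{}uczak.
We sort graphs by their \emph{excess} and prove that the non-cubic \emph{kernels}
form an analytic perturbation of the cubic ones.
We deduce non-Gaussian limit laws for the sizes of the largest components,
which are the same from the first critical window to $m=n+o(n)$.
In particular, when $n^{3/5}\ll m-n\ll n$, the giant component misses
$(\frac12+o(1))\big(\frac{79n}{27(m-n)}\big)^{3/2}$ vertices.
For planar graphs, this closes a gap left open by Kang, Mo\ss{}hammer and Spr\"ussel.
\end{abstract}

\section{Introduction}

Since the work of Erd\H{o}s and R\'enyi~\cite{ER60}, completed by \L{}uczak, Pittel and
Wierman~\cite{LPW94}, it has been known that a random graph with $n$ vertices
loses its planarity when its number $m$ of edges passes $n/2$.
Beyond that point planar graphs are rare, and to describe a typical one we must count them.

Two parts of the range $0\le m\le 3n-6$ are well understood.
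For $m=n/2+O(n^{2/3})$, Noy, Ravelomanana and Ru\'e~\cite{NRR15}
computed the limit probability of planarity.
For $m/n$ constant in $(1,3)$, Gim\'enez and Noy~\cite{GN09} found an asymptotic
equivalent of the number of planar graphs.
There, the giant component misses only a bounded number of vertices.

Between those two parts, Kang and \L{}uczak~\cite{KL12} discovered a second critical window,
$m=n+O(n^{3/5})$, where the giant component slows down because few vertices are left outside it.
Their analysis extends to $m-n=o(n^{2/3})$.
Kang, Mo\ss{}hammer and Spr\"ussel~\cite{KMS20} reached $m-n=o(n/(\log n)^{2/3})$,
on every orientable surface.
Both articles count the cubic kernels precisely, and the other kernels through upper and lower bounds.
Their enumerative formulas therefore contain undetermined factors as soon as $m-n/2$ is of order~$n$.
The authors of~\cite{KMS20} expect the giant component to miss $\Theta((n/(m-n))^{3/2})$ vertices
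for all $n^{3/5}\ll m-n\ll n$, and they leave this question open.
At the other end, $m=3n-o(n)$, we know of equivalents only for
triangulations~\cite{T62} and $3$-connected graphs~\cite{BW88}.

Our starting point is the method that de Panafieu~\cite{P13} applies to non-uniform hypergraphs,
following Wright~\cite{W77} and Janson, Knuth, \L{}uczak and Pittel~\cite{JKLP93}.
Objects are sorted by excess and built from their kernels by inserting trees and paths of trees.
The series of rooted trees then serves as the variable of integration.
At fixed excess only the \emph{clean} kernels matter, which for graphs are the cubic ones.
We need an excess as large as $\varepsilon n$, so we keep all the kernels.
Our main observation is that, in suitable coordinates, the equations of~\cite{GN09}
remain analytic and nondegenerate in the limit where all kernels are cubic.

Section~\ref{sec:model} introduces the generating functions.
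Section~\ref{sec:three} studies the $3$-connected graphs that are close to cubic,
and Section~\ref{sec:kernels} extends the analysis to all kernels.
In Section~\ref{sec:count} we count the connected planar graphs with unbounded excess
at most $\varepsilon n$, then all planar graphs with $m-n/2\gg n^{2/3}$ and $m\le(1+\varepsilon)n$.
Section~\ref{sec:structure} describes, in total variation, what lies outside the giant component.
It gives the limit laws of the component sizes and settles the question of~\cite{KMS20}
for the plane, with the exact constant.
Finally, Section~\ref{sec:dense} applies the same tools to $m\ge(3-\varepsilon)n$.

\section{Presentation of the Model} \label{sec:model}

Graphs are simple and labelled.
Let $\pl(n,m)$ (resp.\ $\cpl(n,m)$) be the number of planar (resp.\ connected planar) graphs
with $n$ vertices and $m$ edges.
Let $\mathcal P_{n,m}$ be a uniform random planar graph with those parameters,
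and $L_1\ge L_2\ge\cdots$ the numbers of vertices of its components.
The \emph{excess} of a graph is its number of edges minus its number of vertices.
The letter $c$ denotes a positive absolute constant that may change from line to line,
$f\asymp g$ means $f=O(g)$ and $g=O(f)$, and $O_p$ denotes a bound in probability.

The generating function of connected planar graphs is
$C(x,y)=\sum \cpl(n,m)\,y^m x^n/n!$, and that of all planar graphs is $e^{C}$.
After the substitution $x=z/y$, the variable $y$ marks the excess.
Let $T(z)=ze^{T(z)}$ be the series of rooted trees. We write throughout
\[
  t=T(z),\qquad s=1-t,\qquad U=t-\frac{t^2}{2},\qquad
  V=\frac12\log\frac1s-\frac t2-\frac{t^2}{4},
\]
so $U$ counts unrooted trees and $V$ unicyclic components.
Any other connected graph is a \emph{core}, that is, a connected graph of minimum degree
at least~$2$, with a rooted tree attached to each vertex. Hence
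\begin{equation}\label{eq:excess}
  C(z/y,y)=\frac Uy+V+\sum_{k\ge1}Q_k(t)\,y^k,
\end{equation}
where $Q_k$ is the generating function of planar cores of excess~$k$.
We define $G_k$ by $\sum_{k\ge0}G_ky^k=\exp(\sum_{k\ge1}Q_ky^k)$.
The series $V$, $Q_k$ and $G_k$ have nonnegative coefficients in~$t$.

\begin{lemma}\label{th:wright}
  The function $s^{3k}Q_k(1-s)$ is a polynomial in $s$.
  Its constant term $q_k$ is the sum of the compensation factors~\cite{JKLP93} of the
  connected cubic planar multigraphs with $2k$ vertices, divided by $(2k)!$.
  For $0<t<1$, we have $tQ_k'(t)\le 11k\,Q_k(t)/s$.
\end{lemma}

\begin{proof}
  Suppressing the vertices of degree $2$ of a core gives its \emph{kernel}.
  This is a multigraph of minimum degree at least $3$, with the same excess,
  and it is planar if and only if the core is.
  It has at most $2k$ vertices and $3k$ edges, with equality only if it is cubic.
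  To recover the cores, we subdivide each loop at least twice,
  and we leave at most one edge undivided in each class of parallel edges.
  Sorting by the set of undivided edges writes $Q_k$ as a finite positive combination of
  terms $t^i(1-t)^{-j}$ with $i\le8k$ and $j\le3k$.
  The value $j=3k$ occurs only for cubic kernels with all edges subdivided.
\end{proof}

We now recall the identities we need from~\cite{GN09}.
They go back to Mullin and Schellenberg~\cite{MS68} and Walsh~\cite{Wa82}.
Let $H(x,y)$ be the generating function of $3$-connected planar graphs.
Then $M=4y\,\partial_yH$ counts rooted $3$-connected maps, and
\begin{equation}\label{eq:MS}
  M=x^2y^2\left(\frac1{1+xy}+\frac1{1+y}-1-\frac{(1+v_1)^2(1+v_2)^2}{(1+v_1+v_2)^3}\right),
\end{equation}
where $v_1=xy(1+v_2)^2$ and $v_2=y(1+v_1)^2$.
Let $B(x,y)$ count $2$-connected planar graphs, the single edge included.
Let $D(x,y)$ count \emph{networks}, with $x$ marking the vertices other than the poles.
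These are the connected graphs with two unlabelled poles that are $2$-connected and planar
once the poles are made adjacent.
With $X=x\,\partial_xC$, we have
\begin{gather}
  \frac{M(x,D)}{2x^2D}+\frac{xD^2}{1+xD}=\log\frac{1+D}{1+y},
  \qquad \partial_yB=\frac{x^2}{2}\,\frac{1+D}{1+y},\label{eq:walsh}\\
  X=x\exp\big((\partial_xB)(X,y)\big).\label{eq:blocks}
\end{gather}
The next lemma combines the expressions of $B$ and $C$ found in~\cite{GN09,GNR13}
(see also~\cite{CFKS08}), and presents $C$ as a critical value.

\begin{lemma}\label{th:potential}
  Consider the function of two independent variables $X$ and $D$
  \begin{align*}
    \Phi={}&X-X\log\frac Xx+H(X,D)-\frac{XD}{2}+\frac12\log(1+XD)\\
    &+\frac{X^2}{2}\left(D+\frac{D^2}{2}+(1+D)\log\frac{1+y}{1+D}\right).
  \end{align*}
  At $X=x\,\partial_xC$ and $D=D(X,y)$, we have $\partial_X\Phi=\partial_D\Phi=0$ and $\Phi=C(x,y)$.
\end{lemma}

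\begin{proof}
  The equation $\partial_D\Phi=0$ is the first equation of~\eqref{eq:walsh}, with $X$ in place of~$x$.
  At $D=D(X,y)$, the function $\Phi-X+X\log(X/x)$ therefore has derivative
  $X^2(1+D)/(2(1+y))$ with respect to $y$. It vanishes at $y=0$, so it equals $B(X,y)$.
  The equation $\partial_X\Phi=0$ is then~\eqref{eq:blocks}.
  Finally, the critical value has derivative $X/x=\partial_xC$ with respect to $x$,
  and it vanishes at $x=0$.
\end{proof}

A $3$-connected graph of excess $k$ has $2k-j$ vertices and $3k-j$ edges for some $j\ge0$.
We define the power series $\hH(a,b)$, where $a$ marks $k$ and $b$ marks $j$,
by the first of the equalities
\begin{equation}\label{eq:hat}
  H(x,y)=\hH\Big(x^2y^3,\frac1{xy}\Big)=x^2\,\hH\Big(xy^3,\frac1y\Big).
\end{equation}
The second one is planar duality, $M(x,y)=x^2M(1/x,xy)$.
The series $\hM(a,b)$ is defined from $M$ in the same way.

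\section{Three-Connected Graphs Close to Cubic} \label{sec:three}

Let $R(s)$ be analytic at $0$ with $R(0)=R_0>0$, and let $\nu\in\{\frac12,\frac32,\frac52\}$.
We say that a power series $f(u,s)$ has \emph{type $\nu$ along $R$} if it is analytic at
every point $(u,0)$ with $|u|\le R_0$ and $u\ne R_0$, and if near $(R_0,0)$
\[
  f=g(u,s)+h(u,s)\,\big(1-u/R(s)\big)^{\nu}
\]
with $g$ and $h$ analytic and $h(R_0,0)\neq0$.
By compactness, for small $s$, the function $f$ is then analytic in a disc $|u/R(s)|<1+c$
slit along $u/R(s)\ge1$.
Singularity analysis with a parameter \cite[Theorem~VI.4 and Lemma~IX.2]{FS09} gives,
uniformly for $s$ in a complex neighborhood of $0$,
\begin{equation}\label{eq:transfer}
  [u^k]f=\frac{h(R(s),s)}{\Gamma(-\nu)}\,k^{-\nu-1}R(s)^{-k}\big(1+O(1/k)\big).
\end{equation}
If a function is analytic in $s$ and $Y=(1-u/R(s))^{1/2}$,
we obtain $g$ and $h$ by separating its even and odd parts in $Y$.
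In particular, $e^f$ has the same type as $f$, and $h$ is multiplied by $e^g$ on the curve $u=R(s)$.

\begin{lemma}\label{th:three}
  The series $\hH(a,b)$ has type $5/2$ along a function $\alpha(b)$ that satisfies
  $\alpha(0)=\alpha_0=27/256$ and $\alpha'(0)=-\frac98\alpha_0$. We have
  \[
    [a^k]\hH(a,0)\sim h_0\,k^{-7/2}\alpha_0^{-k},\qquad h_0=\frac1{128}\sqrt{\frac{2}{3\pi}}.
  \]
  The series $N(a)=1+a/2+6a\,\partial_a\hH(a,0)$ satisfies
  $N(\alpha_0)=17/16$ and $\alpha_0N'(\alpha_0)=3/32$.
\end{lemma}

\begin{proof}
  Set $w=1+v_2$. Since $xy=1/b$ and $y=ab^2$, Equation~\eqref{eq:MS} becomes
  \[
    w=1+a(b+w^2)^2,\qquad
    \hM=\frac1b\left(\frac1{1+b}-\frac{(b+w^2)^2}{w(w+b)^3}\right)-\frac{a}{1+ab^2}.
  \]
  The logarithmic derivatives with respect to $w$ of $a=(w-1)/(b+w^2)^2$
  and of $(b+w^2)^2/(w(w+b)^3)$ are respectively
  \[
    -\frac{3w^2-4w-b}{(w-1)(b+w^2)}\qquad\text{and}\qquad
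    \frac{b\,(3w^2-4w-b)}{w(w+b)(b+w^2)}.
  \]
  It follows that
  \begin{equation}\label{eq:dM}
    \partial_a\hM=\frac{(b+w^2)^4}{w^2(w+b)^4}-\frac1{(1+ab^2)^2}.
  \end{equation}

  For $b=0$, the series $w=1+aw^4=1+a+\cdots$ has nonnegative coefficients and
  $w(\alpha_0)=4/3$. For $|a|\le\alpha_0$ and $a\ne\alpha_0$, we thus have
  $|w-1|\le1/3$ and $|4aw^3|<1$, so $w$ is analytic at $(a,0)$.
  Near $(w,b)=(4/3,0)$, the function $w\mapsto a$ has a simple critical point,
  given by $b=3w^2-4w$, with critical value $\alpha(b)=1/(16w^2(w-1))$.
  This gives $\alpha(0)$ and $\alpha'(0)$, and shows that $w$ has type $1/2$.
  The right side of~\eqref{eq:dM} is $w^2-1$ when $b=0$, so it also has type $1/2$.
  Hence $\hM$ has type $3/2$.

  The relation $\hM=4(3a\,\partial_a-b\,\partial_b)\hH$ yields
  \[
    \hH(a,b)=\hH(a/8,2b)+\frac14\int_{1/2}^1\hM(av^3,b/v)\,\frac{dv}{v}.
  \]
  The coefficients of $\hH$ are bounded by those of $\hM$,
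  so $\hH$ is analytic at $(a,0)$ for $|a|\le\alpha_0$, $a\ne\alpha_0$.
  Near $(\alpha_0,0)$, we use the coordinates $(a,a^{1/3}b)$.
  In them the relation reads $12a\,\partial_a\hH=\hM$, and the singular curve still expresses $a$
  as an analytic function of the second coordinate.
  One integration gives the type $5/2$.

  Finally, for $b=0$ we have $N=1+(a+\hM)/2$, so $N'=w^2/2$ and $N=1+(w-1)(2-w)/(2w^2)$.
  This gives the two values at $\alpha_0$. By Lagrange inversion,
  $[a^k]\hH(a,0)=\binom{4k-2}{k-1}/(12k^2(2k-1))$ for $k\ge2$,
  and Stirling's formula gives $h_0$.
\end{proof}

The next lemma transports this singularity to a critical value.
It will be used at both ends of the range of densities.
The unknowns are $(\omega,p)$ and the parameters are $(u,s)$.
Analyticity is only required near the solution under consideration.

\begin{lemma}\label{th:critical}
  Let $\Psi=\Psi_0+\Xi\,\hH(a,b)$, where $u\Psi_0$, $\Xi$, $a$ and $b$ are analytic
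  functions of $(\omega,p,u,s)$, and $b=0$ when $s=0$.
  Let $E_1$ and $E_2$ be the products of $\partial_\omega\Psi$ and $\partial_p\Psi$
  by monomials in $u^{\pm1}$ and $s^{\pm1}$, such that the coefficients of
  $1$, $\hH$, $\partial_a\hH$ and $\partial_b\hH$ in $E_1$ and $E_2$ are analytic.
  Assume that for $s=0$ the system $E_1=E_2=0$ has a solution,
  analytic for $|u|<R_0$ and continuous for $|u|\le R_0$, along which
  \begin{enumerate}
    \item $|a|<\alpha_0$, except at $u=R_0$ where $a=\alpha_0$,
    \item the Jacobian $\partial(E_1,E_2)/\partial(\omega,p)$ is invertible for $|u|\le R_0$,
    \item $d\log a/d\log u$ tends to $\gamma\in(0,\infty)$ as $u$ increases to $R_0$.
  \end{enumerate}
  Then the solution extends to small $s$, and the condition $a=\alpha(b)$ defines an
  analytic function $u=R(s)$ with $R(0)=R_0$.
  The value $f(u,s)$ of $\Psi$ at the solution is analytic at $(u,0)$
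  for $0<|u|\le R_0$, $u\ne R_0$.
  Near $(R_0,0)$, it equals $g+h\,(1-u/R(s))^{5/2}$ with $g$ and $h$ analytic.
  On the curve $u=R(s)$, we have $h/\Gamma(-5/2)=\Xi\,\tilde A(s)$,
  where $\tilde A$ is analytic and $\tilde A(0)=\gamma^{5/2}h_0$.
\end{lemma}

\begin{proof}
  At the points $u\ne R_0$, the implicit function theorem applies.
  Near $(R_0,0)$, write $\hH=g_H+h_HZ^5$ with $Z=(1-a/\alpha(b))^{1/2}$.
  Let $\Psi^*$ and $E^*$ be obtained by replacing $\hH$ with $g_H$.
  Then $E=E^*+O(Z^3)$, where the remainder is analytic in $(\omega,p,u,s,Z)$.

  We first treat $Z$ as a free variable.
  By the second hypothesis, the system has a unique local solution
  \[
    (\omega,p)=(\omega^*,p^*)(u,s)+O(Z^3),
  \]
  analytic in $(u,s,Z)$, where $(\omega^*,p^*)$ solves $E^*=0$.
  The definition of $Z$ now reads $Z^2=e(u,s)+O(Z^3)$, with $e$ analytic and $e(R_0,0)=0$.
  The second derivatives of $\hH$ and $g_H$ agree at $Z=0$,
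  so the third hypothesis gives $R_0\,\partial_ue(R_0,0)=-\gamma$.
  Thus $e=\tilde\gamma(u,s)\,(1-u/R(s))$, with $R$ and $\tilde\gamma$ analytic
  and $\tilde\gamma(R_0,0)=\gamma$.
  Taking square roots and inverting, we find that $Z=\tilde\gamma^{1/2}\,Y(1+O(Y))$
  is analytic in $s$ and $Y=(1-u/R(s))^{1/2}$.
  For $s=0$ and real $u<R_0$, this is the given solution, by uniqueness.

  Since $(\omega^*,p^*)$ is a critical point of $\Psi^*$, we have
  \[
    f=\Psi^*(\omega^*,p^*,u,s)+\Xi\,h_HZ^5+O(Z^6).
  \]
  The first term is analytic in $(u,s)$.
  The odd part of $f$ in $Y$ therefore starts with $\Xi\,h_H\tilde\gamma^{5/2}Y^5$.
  To conclude, $h_H(\alpha_0,0)/\Gamma(-5/2)=h_0$ by~\eqref{eq:transfer}.
\end{proof}

\section{Kernels of Large Excess} \label{sec:kernels}

Lemma~\ref{th:wright} gives $Q_k\sim q_ks^{-3k}$ when $k$ is fixed and $s\to0$.
The following theorem replaces this estimate with one that is uniform in both variables.

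\begin{theorem}\label{th:kernel}
  There are $\delta>0$ and functions $R$, $A$, $F$, analytic for $|s|<\delta$
  and positive for real $s$, with the following property.
  Set $\eta=s^3R(s)$. Uniformly for $k\ge1$ and complex $0<|s|<\delta$,
  \[
    Q_k(1-s)=\frac{A(s)}{k^{7/2}\eta^{k}}\big(1+O(1/k)\big),\qquad
    G_k(1-s)=\frac{A(s)e^{F(s)}}{k^{7/2}\eta^{k}}\big(1+O(1/k)\big).
  \]
  Moreover, $F(s)=\sum_{k\ge1}Q_k(1-s)\eta^k$ and
  \[
    R(0)=R_0=\frac{54}{79^{3/2}},\qquad A(0)=\Big(\frac{316}{199}\Big)^{5/2}h_0.
  \]
\end{theorem}

\begin{proof}
  In Lemma~\ref{th:potential}, we substitute
  \[
    x=\frac zy,\qquad y=us^3,\qquad X=\frac\theta y,\qquad \theta=1-s\omega,\qquad D=us^2p.
  \]
  By~\eqref{eq:hat}, $H(X,D)=\hH(a,b)$ with $a=u\theta^2p^3$ and $b=s/(\theta p)$.
  The function $\theta-\theta\log(\theta/z)+\theta^2/2$ equals $U$ at $\theta=t$,
  and its derivative is $\sum_{j\ge2}s^j(\omega^j-1)/j$.
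  So it equals $U+s^3\chi$, where
  \[
    \chi(\omega,s)=-\int_1^\omega\sum_{j\ge2}s^{j-2}\,\frac{v^j-1}{j}\,dv .
  \]
  Collecting the terms of $\Psi=\Phi-U/y-V$, we obtain
  \begin{equation}\label{eq:Psi}
  \begin{aligned}
    \Psi={}&\frac{\chi}{u}-\frac{\theta\omega p}{2}+\frac12\log(s+\theta p)+\frac t2+\frac{t^2}4
      +\frac{\theta^2(1+D)}{2}\,\frac{\log(1+y)-y}{y^2}\\
      &+a\,\frac{D+D^2/2-(1+D)\log(1+D)}{2D^3}+\hH(a,b).
  \end{aligned}
  \end{equation}
  No term is singular at $s=0$, where
  \[
    \Psi=-\frac{\omega^3-3\omega+2}{6u}-\frac{\omega p}{2}+\frac{1+\log p}{2}+\frac a{12}+\hH(a,0),
    \qquad a=up^3.
  \]
  We take $\Xi=1$, $E_1=2u\,\partial_\omega\Psi$ and $E_2=2\,\partial_p\Psi$. For $s=0$,
  \[
    E_1=1-\omega^2-up,\qquad E_2=N(a)/p-\omega .
  \]

  Let us check the hypotheses of Lemma~\ref{th:critical}.
  The solution that starts from $(\omega,p)=(1,1)$ satisfies $p=N(up^3)/\sqrt{1-up}$.
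  So $p$ and $a=u+3u^2+\cdots$ have nonnegative coefficients in $u$.
  Eliminating $\omega$ gives
  \[
    p^2=N^2+a,\qquad u=\frac{a}{(N^2+a)^{3/2}},\qquad
    \frac{d\log u}{d\log a}=\frac{J}{N^2+a},
  \]
  where $J=N^2-3aNN'-a/2$. The Jacobian determinant of $(E_1,E_2)$ is $2J/p^3$.
  For $|a|\le\alpha_0$, Lemma~\ref{th:three} gives $|N-1|\le1/16$ and $|aN'|\le3/32$. Hence
  \[
    |p^2-1|<\frac14,\qquad
    |J|\ge\frac{15}{16}\Big(\frac{15}{16}-\frac9{32}\Big)-\frac{27}{512}>0 .
  \]
  At $a=\alpha_0$, we find $N^2+a=316/256$, $J=199/256$ and $u=R_0$.
  Thus $a(u)$ is analytic along $[0,R_0)$ and increases to $\alpha_0$.
  By Pringsheim's theorem, it converges for $|u|\le R_0$.
  Its first two coefficients are positive, so $|a|<\alpha_0$ on this disc except at $R_0$.
  The three hypotheses hold, with $\gamma=316/199$.

  For $u=0$ and any small $s$, the solution is $(\omega,p)=(1,1)$.
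  Since $\chi$ vanishes at $\omega=1$, the critical value $f$ is also analytic at $u=0$.
  So $f$ and $e^f$ have type $5/2$ along $R$.

  It remains to identify $f$.
  Lemma~\ref{th:potential} implies $\partial_yC=X^2(1+D)/(2(1+y))$, and $X=x\,\partial_xC$.
  By~\eqref{eq:excess} and Lemma~\ref{th:wright}, the combinatorial series $yX$ and $D/y$
  are therefore power series in $y$ whose coefficients are rational functions of $t$.
  Their constant terms count rooted trees and paths of trees, and equal $t$ and $1/s$.
  For each small $s>0$, they provide a formal solution in $u$ of $E_1=E_2=0$ that starts from $(1,1)$.
  Such a solution is unique because the Jacobian is invertible.
  Hence $[u^k]f=s^{3k}Q_k(1-s)$ for small $s>0$, and for complex $s$ by analytic continuation.
  We conclude by applying~\eqref{eq:transfer} to $f$ and $e^f$.
\end{proof}

The proof determines $R$, $A$ and $F$ from the explicit function~\eqref{eq:Psi}.
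For $s=0$, it gives $f=\frac5{24}u+\frac5{16}u^2+\cdots$, in agreement with Wright's first constants.
It also recovers the growth constant $R_0^{-1/2}=79^{3/4}/54^{1/2}$
of weighted cubic planar multigraphs~\cite{FKMS18}.
What is new is the analytic dependence on~$s$.

\section{Planar Graphs with $n$ Vertices and a Given Excess} \label{sec:count}

Recall that $t=1-s$ and $z=te^{-t}$. We introduce the functions of $s$
\begin{gather*}
  \mu=-z\frac{d\log\eta}{dz}=\frac ts\Big(\frac3s+\frac{R'}{R}\Big),\qquad
  \beta=z\frac{d\mu}{dz},\\
  \ell=\frac t\eta,\qquad \rho=\frac U\eta=\frac{1+s}{2}\,\ell,\qquad \lambda=\mu+\frac2{1+s}.
\end{gather*}
Up to analytic factors $1+O(s)$, the functions $\mu$, $\beta$ and $\ell$
are equal to $3s^{-2}$, $6s^{-4}$ and $s^{-3}/R_0$.
We decrease $\delta$ so that, on $(0,\delta)$, those factors lie in $[1/2,2]$, $\mu\ge10$,
and $\mu$, $\ell/\mu$ and $\rho$ are decreasing.
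We set $\varepsilon=1/(2\mu(\delta/4))$.
Given $\sigma\in(0,\delta)$, we write $\tau=1-\sigma$ and $\zeta=\tau e^{-\tau}$.
Functions without an argument are evaluated at $s=\sigma$.

Let $W_k$ denote either $Q_k$ or $e^VG_k$. The quantity
\[
  \Pi=\frac{\zeta^n\,[z^n]\,U^rW_k(T(z))}{U(\tau)^r\,W_k(\tau)}
\]
is the probability that $r$ trees and a structure counted by $W_k$,
drawn independently with weight $\zeta$ per vertex, have $n$ vertices in total.

\begin{lemma}\label{th:local}
  If $n>2r$, then $\Pi=O\big(\sigma(n-2r)^{-1/2}+(n-2r)^{-1}\big)$.
  Moreover, set $\Delta=n-\mu k-2r/(1+\sigma)$, and assume that $\sigma\le\delta/4$, $k\to\infty$,
  $r\sigma^3=o(k)$ and $\Delta=O(\sqrt{k\beta})$. Then
  \[
    \Pi\sim\frac{1}{\sqrt{2\pi k\beta}}\exp\Big(-\frac{\Delta^2}{2k\beta}\Big).
  \]
\end{lemma}

\begin{proof}
  In the Cauchy integral we take $t$ as the variable, and integrate over $t=\tau e^{i\phi}$:
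  \[
    \Pi=\frac1{2\pi}\int_{-\pi}^{\pi}(1-t)\,
    \frac{e^{nt}\,t^{-n}\,U(t)^r\,W_k(t)}{e^{n\tau}\,\tau^{-n}\,U(\tau)^r\,W_k(\tau)}\,d\phi .
  \]
  On this circle, $\log|e^{2t}(1-t/2)|$ is a function of $\operatorname{Re}t$
  with derivative $2-1/(2|1-t/2|^2)\ge0$, so it is maximal at $t=\tau$.
  We also have $|W_k(t)|\le W_k(\tau)$. The modulus of the integrand is thus at most
  \begin{equation}\label{eq:domination}
    (\sigma+|\phi|)\exp\big(-(n-2r)\,\tau\,(1-\cos\phi)\big),
  \end{equation}
  which proves the first assertion.

  Under the additional hypotheses, $n-2r\sim\mu k$.
  Set $\phi=\xi/(\sigma\sqrt{k\beta})$, so that $|\phi|\asymp|\xi|\sigma/\sqrt k$.
  By~\eqref{eq:domination}, the integrand divided by $\sigma$ is $O((1+|\xi|)e^{-c\xi^2})$.
  For fixed $\xi$, Theorem~\ref{th:kernel} shows that it is equivalent to
  $e^{\Lambda(t)-\Lambda(\tau)}$, where
  \[
    \Lambda(t)=n(t-\log t)+r\log U(t)-k\log\eta(1-t).
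  \]
  With dots denoting derivatives with respect to $\log t$, we have
  \begin{equation}\label{eq:Lambda}
    \dot\Lambda=s\Big(k\mu(s)+\frac{2r}{1+s}-n\Big).
  \end{equation}
  Hence $\dot\Lambda(\tau)=-\sigma\Delta$ and
  $\ddot\Lambda(\tau)=k\sigma^2\beta+\tau\Delta+O(r\sigma)\sim k\sigma^2\beta$.
  For $|t-\tau|\le\sigma/2$, the third derivative is $O(n+k\sigma^{-3})=O(k\sigma^{-3})$. Therefore
  \[
    \Lambda(t)-\Lambda(\tau)=-i\xi\Delta/\sqrt{k\beta}-\xi^2/2+o(1),
  \]
  and the second assertion follows by dominated convergence.
\end{proof}

\begin{theorem}\label{th:connected}
  Let $k\to\infty$ with $k\le\varepsilon n$, and define $\sigma\in(0,\delta/4)$ by $k\mu(\sigma)=n$. Then
  \[
    \cpl(n,n+k)\sim n!\,\frac{A}{k^{4}\sqrt{2\pi\beta}}\;\zeta^{-n}\eta^{-k}.
  \]
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{th:local} with $W_k=Q_k$, $r=0$ and $\Delta=0$, then Theorem~\ref{th:kernel}.
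\end{proof}

This is a planar counterpart, in the sparse range, of the formula of Bender, Canfield and
McKay~\cite{BCM90} for connected graphs.
We turn to graphs that need not be connected.

\begin{theorem}\label{th:main}
  Assume that $(m-n/2)\,n^{-2/3}\to+\infty$ and $m\le(1+\varepsilon)n$, and set $\kappa=m-n$.
  For large $n$, the equation
  \begin{equation}\label{eq:saddle}
    n=\ell+\mu\,(\kappa+\rho)
  \end{equation}
  has a unique solution $\sigma\in(0,\delta/4)$. The number $K=\kappa+\rho$ tends to infinity, and
  \[
    \pl(n,m)\sim n!\;\frac{A\,e^{\rho+V+F}}{K^{7/2}\sqrt{2\pi(K\beta+\rho\lambda^2)}}\;
    \zeta^{-n}\eta^{-\kappa}.
  \]
\end{theorem}

\begin{proof}
  Equation~\eqref{eq:saddle} reads $\kappa=n/\mu-\ell/\mu-\rho$.
  On $(0,\delta/4]$, the right side increases from $-\infty$ to $2\varepsilon n-O(1)$,
  so $\sigma$ exists and is unique.
  Set $d=2m-n$. Since $\ell=2\rho-\sigma\ell$, we have $(\mu+2)K=d+\sigma\ell$.
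  Hence $K>0$, so $\ell\le n$ and $\sigma\ell\asymp\sigma^{-2}=O(n^{2/3})=o(d)$. It follows that
  \begin{equation}\label{eq:orders}
    d\sim(\mu+2)K,\qquad K\asymp d\sigma^2\to\infty .
  \end{equation}

  Consider a planar graph whose components of positive excess have total excess $k$.
  It contains $r=k-\kappa$ trees. Note that $r-\rho=k-K$ and $n-2r=d-2k$.
  Let $\Po(r)=e^{-\rho}\rho^r/r!$, and let $\Pi_k$ be the probability of Lemma~\ref{th:local}
  for $W_k=e^VG_k$. Then
  \begin{equation}\label{eq:sum}
    \frac{\pl(n,m)}{n!}=\sum_k[z^n]\frac{U^r}{r!}e^VG_k
    =\zeta^{-n}\eta^{-\kappa}e^{\rho+V}\sum_k\Po(r)\,G_k\,\eta^k\,\Pi_k .
  \end{equation}
  By~\eqref{eq:saddle}, we have $\Delta=-\lambda(r-\rho)$, and $\lambda^2\asymp\beta$.
  Fix $L>0$. Uniformly for $|k-K|\le L\sqrt K$, Lemma~\ref{th:local} and Theorem~\ref{th:kernel} give
  \begin{equation}\label{eq:central}
    G_k\,\eta^k\,\Pi_k\sim\frac{Ae^F}{K^{7/2}\sqrt{2\pi K\beta}}\,\psi(r),
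    \qquad \psi(r)=\exp\Big(-\frac{\lambda^2(r-\rho)^2}{2K\beta}\Big).
  \end{equation}

  To control the other terms, we prove that for all $k$
  \begin{equation}\label{eq:tail}
    G_k\,\eta^k\,\Pi_k=O\left(\frac1{K^{7/2}\sqrt{K\beta}}
    \exp\Big(-c\,\frac{(k-K)^2}{k+K}\Big)\right).
  \end{equation}
  Define $\tau'$ by $\log(\tau'/\tau)=-c_0\sigma(k-K)/(k+K)$, where $c_0$ is a small constant.
  Then $1-\tau'\in[\sigma/2,2\sigma]$.
  By~\eqref{eq:Lambda}, $\dot\Lambda(\tau)=\sigma\lambda(k-K)$, where $\sigma^2\lambda\asymp1$.
  Between $\tau$ and $\tau'$, using $r\le\rho+k$ and~\eqref{eq:orders}, we have
  \[
    \ddot\Lambda=t(n-2r)+O(r\sigma+k\sigma^{-2})=O\big((k+K)\sigma^{-2}\big).
  \]
  For $c_0$ small enough, we deduce $\Lambda(\tau')\le\Lambda(\tau)-c(k-K)^2/(k+K)$.
  Let $\Pi'_k$ be the probability $\Pi_k$ computed with $\tau'$ in place of $\tau$.
  Expressing the same coefficient through $\Pi_k$ and through $\Pi'_k$,
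  and applying Theorem~\ref{th:kernel} at $\tau'$, we get
  \[
    G_k\,\eta^k\,\Pi_k=O\Big((k+1)^{-7/2}\,e^{-c(k-K)^2/(k+K)}\,\Pi'_k\Big).
  \]
  If $k\le d/4$, then $n-2r\ge d/2$, and Lemma~\ref{th:local} gives
  $\Pi'_k=O(\sigma^2/\sqrt K)=O(1/\sqrt{K\beta})$.
  We may replace $(k+1)^{-7/2}$ with $K^{-7/2}$, at the cost of decreasing $c$.
  If $k>d/4$, then $k\ge2K$ and $k\ge n^{2/3}$.
  We use $\Pi'_k\le1$, and the exponential absorbs any power of $n$.
  This proves~\eqref{eq:tail}.

  Next, we have
  \begin{equation}\label{eq:poisson}
    \sum_r\Po(r)\psi(r)\sim\Big(1+\frac{\rho\lambda^2}{K\beta}\Big)^{-1/2}
    \asymp\min\big(1,\sqrt{K/\rho}\big).
  \end{equation}
  Indeed, along a subsequence where $\rho$ is bounded, the first two expressions tend to $1$.
  When $\rho\to\infty$, the local limit theorem for the Poisson law
  turns the sum into a Gaussian integral.

  Finally, the numbers $\Po(r)$ have sum $1$ and are $O(\rho^{-1/2})$. Therefore
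  \[
    \sum_{|k-K|>L\sqrt K}\Po(r)\,e^{-c(k-K)^2/(k+K)}
    \le \epsilon(L)\min\big(1,\sqrt{K/\rho}\big),
  \]
  where $\epsilon(L)\to0$ as $L\to\infty$.
  The terms with $|k-K|>L\sqrt K$ are thus negligible for large $L$,
  both in~\eqref{eq:sum} and in~\eqref{eq:poisson}.
  Inserting~\eqref{eq:central} and~\eqref{eq:poisson} into~\eqref{eq:sum} ends the proof.
\end{proof}

A single formula therefore holds before, inside and after the second critical window.
Dividing it by $\binom{n(n-1)/2}{m}$ gives an equivalent of the probability
that a random graph with those parameters is planar.

\section{Structure Around the Giant Component} \label{sec:structure}

We keep the hypotheses and notations of Theorem~\ref{th:main}.
The \emph{fragment} of a graph is what remains after deleting its largest component,
relabelled in increasing order.
For a graph $S$, let $|S|$, $k(S)$ and $r(S)$ be its number of vertices,
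its excess and its number of tree components.
Let $\mathcal B$ be the random planar graph with distribution
\[
  \mathbb P(\mathcal B=S)=e^{-(\rho+V+F)}\,\frac{\zeta^{|S|}\,\eta^{k(S)}}{|S|!}.
\]
This is a Boltzmann--Poisson graph, of the kind McDiarmid~\cite{M09} uses
for fragments of bounded size.
Its components form a Poisson process, and $r(\mathcal B)$ has law $\Po$.
Let $\widetilde{\mathcal B}$ be obtained by weighting this distribution with $\psi(r(S))$,
defined in~\eqref{eq:central}, and normalizing.

\begin{theorem}\label{th:fragment}
  The total variation distance between the fragment of $\mathcal P_{n,m}$
  and $\widetilde{\mathcal B}$ tends to $0$.
\end{theorem}

\begin{proof}
  We first describe a typical value $S$ of $\widetilde{\mathcal B}$, and write $r=r(S)$.
  By~\eqref{eq:poisson}, the tail bound that follows it and Chebyshev's inequality,
  $r-\rho=O_p(\min(\sqrt\rho,\sqrt K))$.
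  Given $r$, the trees are independent.
  Their sizes have mean $\tau/U=2/(1+\sigma)$ and second moment $\tau/(\sigma U)=O(1/\sigma)$.
  The other components are independent of the trees and distributed as in $\mathcal B$.
  By Lemma~\ref{th:wright} and Theorem~\ref{th:kernel},
  their expected total excess is $O(1)$ and their expected total size is $O(\sigma^{-2})$.
  Since $r=O_p(\sigma^{-3})$, we deduce
  \begin{equation}\label{eq:typical}
    |S|=\frac{2r}{1+\sigma}+O_p(\sigma^{-2}),\qquad k(S)=-r+O_p(1),
  \end{equation}
  and the largest component of $S$ has $O_p(\sigma^{-2})$ vertices.

  Fix the constants in those bounds, so that they all hold with probability at least $1-\epsilon$,
  and let $S$ satisfy them. Set $n'=n-|S|$ and $k'=\kappa-k(S)$. Then
  \[
    k'=K+(r-\rho)+O(1),\qquad n'-\mu k'=-\lambda(r-\rho)+O(\sigma^{-2}).
  \]
  In particular $n'\sim\mu K$, which exceeds the size of every component of $S$ for large~$n$.
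  So exactly $\binom{n}{|S|}\cpl(n',n'+k')$ planar graphs with $n$ vertices and $m$ edges
  have fragment $S$.
  Since $\sigma^{-2}=o(\sqrt{K\beta})$, Lemma~\ref{th:local}, applied to $Q_{k'}$ with no trees, gives
  \[
    \frac{\cpl(n',n'+k')}{n'!}\sim
    \zeta^{-n'}\eta^{-k'}\frac{A}{K^{7/2}\sqrt{2\pi K\beta}}\,\psi(r)
  \]
  uniformly in $S$. We divide by the estimate of Theorem~\ref{th:main} and use~\eqref{eq:poisson}.
  The probability that the fragment equals $S$ is then
  $(1+o(1))\,\mathbb P(\widetilde{\mathcal B}=S)$, uniformly in~$S$.
  As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

When $m\le n+o(n)$ the fragment is large, and it has a scaling limit.
This limit depends on planarity through $R_0$ and the constants $q_k$, but not on~$m$.

\begin{theorem}\label{th:limit}
  Assume that $(m-n/2)\,n^{-2/3}\to+\infty$ and $m\le n+o(n)$. Then $\sigma\to0$,
  and the following convergences hold in distribution.
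  \begin{enumerate}
  \item The variable $\frac{\sigma^2}{2}(n-L_1-\ell)$ tends to the infinitely divisible
  variable $\mathcal W$ such that, for $\operatorname{Re}\xi\ge0$,
  \[
    \log\mathbb E\,e^{-\xi\mathcal W}=\frac{(1+\xi)^{3/2}-1-\frac32\xi}{3R_0}
    -\frac{\log(1+\xi)}{4}+\sum_{k\ge1}q_kR_0^k\big((1+\xi)^{-3k/2}-1\big).
  \]
  \item For each $j\ge2$, the vector $\frac{\sigma^2}{2}(L_2,\dots,L_j)$ tends to the $j-1$ largest points
  of a Poisson process on $(0,\infty)$ with intensity
  \[
    \Upsilon(x)=e^{-x}\left(\frac{x^{-5/2}}{4\sqrt\pi\,R_0}+\frac1{4x}
    +\sum_{k\ge1}\frac{q_kR_0^k\,x^{3k/2-1}}{\Gamma(3k/2)}\right).
  \]
  \item The excess of the largest component, centered at $K$ and divided by
  $\big(\frac1\rho+\frac3{2K}\big)^{-1/2}$, tends to a standard Gaussian variable.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $\sigma$ were bounded away from $0$, Equation~\eqref{eq:saddle} would force $\kappa\ge cn$.
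  So $\sigma\to0$, $\rho\to\infty$ and $\lambda^2/\beta\to3/2$.
  By Theorem~\ref{th:fragment}, we may replace the fragment with $\widetilde{\mathcal B}$.
  The excess of the largest component is $K+(r-\rho)+O_p(1)$, by~\eqref{eq:typical},
  and the law of $r$ is proportional to $\Po(r)\psi(r)$.
  The third assertion follows from the local limit theorem used in~\eqref{eq:poisson}.

  We couple $\widetilde{\mathcal B}$ and $\mathcal B$ by giving them the same components with cycles,
  and by taking their trees from a common independent sequence.
  They differ by $O_p(\sqrt\rho)$ trees, of total size $O_p(\sigma^{-3/2})=o_p(\sigma^{-2})$.
  It is thus enough to prove the first two assertions for $\mathcal B$.

  Set $z'=\zeta e^{-\xi\sigma^2/2}$ and $s'=1-T(z')$. The variable $|\mathcal B|$ is compound Poisson, and
  \[
    \log\mathbb E\,e^{-\xi\sigma^2|\mathcal B|/2}=C(z'/\eta,\eta)-C(\zeta/\eta,\eta).
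  \]
  We treat the terms of~\eqref{eq:excess} separately.
  From $-1-\log z=s^2/2+s^3/3+O(s^4)$, we get $s'\sim\sigma\sqrt{1+\xi}$
  and $U=\frac32+\log z+s^3/3+O(s^4)$. The trees therefore contribute
  \[
    \frac1\eta\Big(-\frac{\xi\sigma^2}{2}+\frac{\sigma^3}{3}\big((1+\xi)^{3/2}-1\big)+o(\sigma^3)\Big).
  \]
  Adding the centering $\xi\sigma^2\ell/2=\xi\sigma^2(1-\sigma)/(2\eta)$ gives,
  in the limit, the first term of the formula.
  The contribution of $V$ tends to $-\frac14\log(1+\xi)$.
  By Lemma~\ref{th:wright}, $Q_k(T(z'))\,\eta^k$ tends to $q_kR_0^k(1+\xi)^{-3k/2}$.
  Its modulus is at most $Q_k(\tau)\eta^k=O(k^{-7/2})$, so we may sum over $k$.
  Taking $\xi$ imaginary proves the first assertion.

  The Gamma integral shows, term by term, that $\Upsilon(x)\,dx$ is the L\'evy measure of~$\mathcal W$.
  Convergence of infinitely divisible laws implies convergence of their L\'evy measures
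  on every half-line $(x,\infty)$ whose endpoint $x>0$ is not an atom of the limit
  \cite[Chapter~15]{K02}.
  Here those measures are the intensities of the rescaled component sizes of $\mathcal B$,
  which proves the second assertion.
\end{proof}

\begin{corollary}\label{th:gap}
  Under the same hypotheses, $(n-L_1)/\ell\to1$ in probability, and
  \[
    \ell\sim
    \begin{cases}
      2(n-m) & \text{if } n-m\gg n^{3/5},\\[2pt]
      \ell_0\,n^{3/5} & \text{if } (m-n)\,n^{-3/5}\to\kappa_0\in\mathbb R,\\[2pt]
      \dfrac12\left(\dfrac{79\,n}{27\,(m-n)}\right)^{3/2} & \text{if } n^{3/5}\ll m-n\ll n,
    \end{cases}
  \]
  where $\ell_0>0$ is defined by $\frac{79}{27}(2\ell_0)^{-2/3}-\ell_0/2=\kappa_0$.
  In all cases, the unit $2/\sigma^2$ of Theorem~\ref{th:limit} is equivalent to
  $\frac{18}{79}(2\ell)^{2/3}$.
\end{corollary}

\begin{proof}
  We have $\ell\sim\sigma^{-3}/R_0\gg\sigma^{-2}$, which gives the first and last statements.
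  Equation~\eqref{eq:saddle} becomes
  \[
    m-n=(1+o(1))\,\frac{79\,(n-\ell)}{27\,(2\ell)^{2/3}}-(1+o(1))\,\frac\ell2 .
  \]
  The first term dominates when $\ell\ll n^{3/5}$, the second one when $\ell\gg n^{3/5}$,
  and they have the same order when $\ell\asymp n^{3/5}$.
\end{proof}

The last case proves the estimate expected in~\cite{KMS20} for planar graphs,
with no logarithmic restriction.
Theorem~\ref{th:limit} also shows that the fragment stays critical through the second transition:
it has about $\ell$ vertices, and its largest components have order $\ell^{2/3}$.

\section{Planar Graphs Close to Triangulations} \label{sec:dense}

By~\eqref{eq:hat}, the series $\hH$ also describes the $3$-connected graphs that are close to triangulations.
In this section, $s$ is an independent variable that marks the missing edges.

\begin{theorem}\label{th:dense}
  There are $\varepsilon_*>0$ and functions $R_*$, $A_*$ analytic at $0$, with
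  \[
    R_*(0)=\alpha_0,\qquad R_*'(0)=-\frac{753}{512}\,\alpha_0,\qquad A_*(0)=\alpha_0^2h_0,
  \]
  such that the following holds. Set $\mu_*(s)=-sR_*'(s)/R_*(s)$.
  For $1\le j\le\varepsilon_*n$, let $\sigma$ be the small positive solution of $n\mu_*(\sigma)=j$.
  Then, as $n\to\infty$,
  \[
    \pl(n,3n-6-j)\sim n!\,\frac{A_*(\sigma)}{n^{7/2}\,R_*(\sigma)^{n}\,\sigma^{j}}\;
    \frac{j^je^{-j}}{j!}\,\sqrt{\frac{\mu_*(\sigma)}{\sigma\mu_*'(\sigma)}} .
  \]
\end{theorem}

\begin{proof}
  In Lemma~\ref{th:potential}, we substitute $x=us^3$, $y=1/s$, $X=x\omega$ and $D=p/s$.
  With $a=u\omega p^3$, $b=s/p$ and $v=us^2\omega p$, we obtain
  \begin{align*}
    \Phi={}&us^3(\omega-\omega\log\omega)
      +\frac{u^2s^5\omega^2}{2}\Big(p+(p+s)\log\frac{1+s}{p+s}\Big)\\
      &+\frac12\Big(\log(1+v)-v+\frac{v^2}2\Big)+u^2s^6\omega^2\,\hH(a,b).
  \end{align*}
  We take $E_1=\partial_\omega\Phi/(us^3)$ and $E_2=2\,\partial_p\Phi/(u^2s^5)$.
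  For $s=0$, they equal $-\log\omega$ and $-\omega^2\log p$.
  The solution is then $\omega=p=1$ and $a=u$.
  So Lemma~\ref{th:critical} applies with $\gamma=1$, and provides a function $R_*$ with $R_*(0)=\alpha_0$.
  By Euler's formula, the combinatorial series $X/x$ and $sD$ are power series in $(u,s)$,
  and they equal $1$ at $u=0$.
  By uniqueness, the critical value is $C(us^3,1/s)$.

  On the singular curve, $E_1=0$ gives $\omega=1+O(s^2)$.
  By~\eqref{eq:walsh}, the equation $E_2=0$ reads
  \[
    \log\frac{p+s}{1+s}=\frac{b\,\hM(a,b)}{2}+\frac{ab}{1+ab^2}.
  \]
  Since $\hM(\alpha_0,0)=2N(\alpha_0)-2-\alpha_0=5/256$, we get $p=1+\frac{59}{512}s+O(s^2)$.
  The condition $u\omega p^3=\alpha(b)$ then yields
  $R_*'(0)/\alpha_0=-\frac98-\frac{177}{512}=-\frac{753}{512}$.

  Remove from $e^{C}=\sum\pl(n,m)\,s^{3n-m}u^n/n!$ the terms with $n\le2$.
  What remains is divisible by $s^6$, and so is its analytic continuation.
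  Since $\Xi=u^2s^6\omega^2$, Lemma~\ref{th:critical} shows that the quotient has type $5/2$.
  By~\eqref{eq:transfer}, uniformly for small complex $s$,
  \[
    \sum_{j\ge0}\frac{\pl(n,3n-6-j)}{n!}\,s^j=A_*(s)\,n^{-7/2}R_*(s)^{-n}\big(1+O(1/n)\big),
  \]
  with $A_*(0)=\alpha_0^2h_0$.

  We extract the coefficient of $s^j$ on the circle $s=\sigma e^{i\phi}$, noting that $n\sigma\asymp j$.
  The series $-\log R_*$ has real coefficients and a positive linear term,
  and $1-\cos(l\phi)\le l^2(1-\cos\phi)$ for every integer $l$.
  For $\varepsilon_*$ small, the integrand divided by its value at $\phi=0$
  is therefore $O(e^{-cj(1-\cos\phi)})$.
  If $j\to\infty$, set $\phi=\xi/\sqrt{n\sigma\mu_*'(\sigma)}$. The ratio tends to $e^{-\xi^2/2}$,
  and its mean over the circle is equivalent to $(2\pi n\sigma\mu_*'(\sigma))^{-1/2}$.
  If $j$ is fixed, the ratio tends to $\exp(j(e^{i\phi}-1-i\phi))$, whose mean is $j^je^{-j}/j!$.
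  Both cases agree with the stated formula, and every sequence has a subsequence of one of the two kinds.
\end{proof}

For fixed $j$, the planar graphs with $3n-6-j$ edges are thus
$(1+o(1))\,(753n/512)^j/j!$ times as numerous as the triangulations.

\section{Future Directions}

The question of~\cite{KMS20} is asked for every orientable surface, and we have answered it only for the sphere.
In positive genus, the missing ingredient is a version of Theorem~\ref{th:kernel},
presumably with the same function $R$ and another power of $k$.
It would require the estimates of~\cite{CFGMN11} to be uniform near the cubic limit.

A non-uniform hypergraph is called planar when its incidence graph is planar.
The clean kernels of~\cite{P13} come from cubic multigraphs,
so we expect Theorem~\ref{th:limit} to extend to this setting,
with the weights of the edge sizes affecting only the centering and the scaling.

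\begin{thebibliography}{99}

\bibitem{BCM90}
E.~A. Bender, E.~R. Canfield, and B.~D. McKay.
The asymptotic number of labeled connected graphs with a given number of vertices and edges.
{\em Random Structures and Algorithms}, 1, 1990.

\bibitem{BW88}
E.~A. Bender and N.~C. Wormald.
The number of rooted convex polyhedra.
{\em Canadian Mathematical Bulletin}, 31:99--102, 1988.

\bibitem{CFGMN11}
G.~Chapuy, \'E.~Fusy, O.~Gim\'enez, B.~Mohar, and M.~Noy.
Asymptotic enumeration and limit laws for graphs of fixed genus.
{\em Journal of Combinatorial Theory, Series A}, 118:748--777, 2011.

\bibitem{CFKS08}
G.~Chapuy, \'E.~Fusy, M.~Kang, and B.~Shoilekova.
A complete grammar for decomposing a family of graphs into 3-connected components.
{\em Electronic Journal of Combinatorics}, 15:R148, 2008.

\bibitem{ER60}
P.~Erd\H{o}s and A.~R\'enyi.
On the evolution of random graphs.
{\em Publications of the Mathematical Institute of the Hungarian Academy of Sciences}, 5:17--61, 1960.

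\bibitem{FKMS18}
W.~Fang, M.~Kang, M.~Mo\ss{}hammer, and P.~Spr\"ussel.
Cubic graphs and related triangulations on orientable surfaces.
{\em Electronic Journal of Combinatorics}, 25(1), 2018.

\bibitem{FS09}
P.~Flajolet and R.~Sedgewick.
{\em Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GN09}
O.~Gim\'enez and M.~Noy.
Asymptotic enumeration and limit laws of planar graphs.
{\em Journal of the American Mathematical Society}, 22:309--329, 2009.

\bibitem{GNR13}
O.~Gim\'enez, M.~Noy, and J.~Ru\'e.
Graph classes with given 3-connected components: asymptotic enumeration and random graphs.
{\em Random Structures and Algorithms}, 42:438--479, 2013.

\bibitem{JKLP93}
S.~Janson, D.~E. Knuth, T.~\L{}uczak, and B.~Pittel.
The birth of the giant component.
{\em Random Structures and Algorithms}, 4:233--358, 1993.

\bibitem{K02}
O.~Kallenberg.
{\em Foundations of Modern Probability}, second edition. Springer, 2002.

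\bibitem{KL12}
M.~Kang and T.~\L{}uczak.
Two critical periods in the evolution of random planar graphs.
{\em Transactions of the American Mathematical Society}, 364:4239--4265, 2012.

\bibitem{KMS20}
M.~Kang, M.~Mo\ss{}hammer, and P.~Spr\"ussel.
Phase transitions in graphs on orientable surfaces.
{\em Random Structures and Algorithms}, 56:1117--1170, 2020.

\bibitem{LPW94}
T.~\L{}uczak, B.~Pittel, and J.~C. Wierman.
The structure of a random graph at the point of the phase transition.
{\em Transactions of the American Mathematical Society}, 341:721--748, 1994.

\bibitem{M09}
C.~McDiarmid.
Random graphs from a minor-closed class.
{\em Combinatorics, Probability and Computing}, 18:583--599, 2009.

\bibitem{MS68}
R.~C. Mullin and P.~J. Schellenberg.
The enumeration of c-nets via quadrangulations.
{\em Journal of Combinatorial Theory}, 4:259--276, 1968.

\bibitem{NRR15}
M.~Noy, V.~Ravelomanana, and J.~Ru\'e.
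On the probability of planarity of a random graph near the critical point.
{\em Proceedings of the American Mathematical Society}, 143:925--936, 2015.

\bibitem{P13}
\'E.~de Panafieu.
Phase transition of random non-uniform hypergraphs.
arXiv:1304.5932, 2013.

\bibitem{T62}
W.~T. Tutte.
A census of planar triangulations.
{\em Canadian Journal of Mathematics}, 14:21--38, 1962.

\bibitem{Wa82}
T.~R.~S. Walsh.
Counting labelled three-connected and homeomorphically irreducible two-connected graphs.
{\em Journal of Combinatorial Theory, Series B}, 32:1--11, 1982.

\bibitem{W77}
E.~M. Wright.
The number of connected sparsely edged graphs.
{\em Journal of Graph Theory}, 1:317--330, 1977.

\end{thebibliography}
\end{document}
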